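\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}
\numberwithin{equation}{section}

\title{Attracting skew products with a Topological Collet--Eckmann fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{maintheorem}{Main Theorem}

\begin{document}

\begin{abstract}
Let $f$ be a polynomial skew product with an attracting invariant line $L$. Ji proved that, in the basin of $L$, the Fatou set is the union of the attracting basins and the Julia set has zero volume, provided that $f|_L$ is Topological Collet--Eckmann and Weakly Regular, or has positive Lyapunov exponents at its critical values in the Julia set and no parabolic cycle. We give a short proof of this theorem, which needs only the Topological Collet--Eckmann condition. Stable manifolds, slow approach and hyperbolic times are replaced by one elementary estimate for bounded holomorphic functions on a disk.
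\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By Sullivan's theorem \cite{Sul}, a polynomial in one variable has no wandering Fatou component. If it satisfies the \emph{Topological Collet--Eckmann} condition (\emph{TCE}), then its Fatou set consists of attracting basins and its Julia set has zero area \cite{PR,PRS}. In two variables wandering components do occur. The examples of Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR} are \emph{polynomial skew products}
\[
f(t,z)=(g(t),h(t,z)),
\]
where $g$ has a parabolic fixed point.

We consider the case where $0$ is an attracting fixed point of $g$. In a Koenigs or B\"ottcher coordinate on a small disk $\Delta$ centered at $0$, the map $f:\Delta\times\C\to\Delta\times\C$ is given by
\begin{equation}\label{normal}
g(t)=\lambda t\ \ (0<|\lambda|<1)\quad\text{or}\quad g(t)=t^b\ \ (b\ge2),\qquad h(t,z)=\sum_{i=0}^d a_i(t)z^i,
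\end{equation}
with $d\ge2$ and holomorphic coefficients $a_i$. As in \cite{Ji}, we require that $a_d$ does not vanish on $\Delta$, and we call $f$ an \emph{attracting polynomial skew product}. We write $L=\{t=0\}$, $p=f|_L$, and $J$ for the Julia set of $p$.

The map $f$ extends holomorphically to $\Delta\times\PP^1$, where its differential is triangular. Hence its attracting cycles are exactly those of $p$, the fixed point $\infty$ included. The Fatou set $F(f)$ is the set of normality of the iterates, and the Julia set $J(f)$ is its complement.

\subsection{Main theorem and outline of the proof}

\begin{maintheorem}
Let $f$ be an attracting polynomial skew product such that $p$ satisfies TCE. Then $F(f)$ is the union of the basins of the attracting cycles, and $J(f)$ has Lebesgue measure zero.

In particular this holds if $p$ satisfies TCE and Weak Regularity, or if $p$ satisfies the Positive Lyapunov condition.
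\end{maintheorem}

The last sentence is the main theorem of Ji \cite{Ji}. It follows from the first assertion because Positive Lyapunov implies TCE (Proposition \ref{TCE}). Weak Regularity plays no role in this paper.

Write $f^k(t,z)=(t_k,z_k)$ and $f_t^k(z)=z_k$. Let $\Lambda$ be the set of points that lie in no attracting basin, and let $\Lambda_t=\{z:(t,z)\in\Lambda\}$. The set $\Lambda$ is closed and forward invariant, and the task is to show that it has measure zero. After the normalizations of Section \ref{sec:norm}, the critical points of $h(t,\cdot)$ are given by $d-1$ holomorphic functions of $t$, which we call \emph{critical branches}. For a critical branch $c$ and $j\le k$ we set
\begin{equation}\label{phi}
\phi_{j,k}(t)=f_{t_j}^{\,k-j}\big(c(t_j)\big),\qquad\text{so that}\qquad \phi_{j,k}(0)=p^{k-j}(c(0)).
\end{equation}
This is the position at time $k$ of the critical orbit that starts at time $j$. The proof has three steps, all under the hypothesis of the Main Theorem.

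\medskip
\noindent\textbf{Step 1:} For almost every $t$, a critical orbit that stays very close to $J$ shadows the corresponding critical orbit of $p$.

\begin{theorem}\label{shadow}
For every $\beta>0$ there is $\alpha>0$ with the following property. For every $K>1$ and almost every $t\in\Delta$ there is $j_0$ such that, if $c$ is a critical branch, $j_0\le j\le n\le Kj$, and
\begin{equation}\label{close}
\dist(\phi_{j,k}(t),J)\le e^{-\beta k}\qquad\text{for all }j\le k\le n,
\end{equation}
then $|\phi_{j,n}(t)-p^{n-j}(c(0))|\le e^{-\alpha n}$.
\end{theorem}

The point is that $\alpha$ does not depend on $K$. The proof, in Section 3, uses that $J$ has box dimension less than $2$, and nothing about the critical orbits of $p$.

\medskip
\noindent\textbf{Step 2:} We pull back a small disk along an orbit in $\Lambda$. By Step 1 and a lemma of Przytycki, the number of critical points met between times $k/K$ and $k$ is bounded independently of $K$. Taking $K$ large gives the following result, proved in Section 4.

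\begin{theorem}\label{degree}
There is $\varepsilon>0$ such that the following hold.
\begin{enumerate}
\item For all $t\in\Delta$ and all large $n$, the area of $\Lambda_{t_n}$ is at most $e^{-3\varepsilon n}$.
\item For almost every $t\in\Delta$ and every $z\in\Lambda_t$, the degree $D_n$ of $f^n_t$ on the component of $(f_t^n)^{-1}(D(z_n,e^{-\varepsilon n}))$ containing $z$ is $O(\sqrt n)$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Step 3:} At a density point of $\Lambda_t$, part (1) forces $D_n$ to grow at least linearly, contrary to part (2). So we obtain, in Section 5:

\begin{theorem}\label{null}
For almost every $t\in\Delta$ the set $\Lambda_t$ has zero area.
\end{theorem}

The Main Theorem follows at once. Steps 1 and 3 rest on the same estimate, Lemma \ref{small}.

\subsection{Previous results}
Wandering components in the basin of $L$ were excluded by Lilov \cite{Lil} when $g'(0)=0$, by Ji \cite{Ji20} when $|\lambda|$ is small, and by Peters and Smit \cite{PS} when $p$ is subhyperbolic. Ji and Shen \cite{JS} excluded them for unicritical skew products with no hyperbolicity assumption, by binding and parameter exclusion, and they also discuss the multicritical case under further hypotheses. Peters and Vivas \cite{PV} found wandering vertical Fatou disks for some subhyperbolic $p$, so Theorem \ref{null} cannot hold for every $t$. For the elliptic case see the recent work of Ye \cite{Ye}.

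The closest work is \cite{Ji}. There, the assumptions on the critical orbits provide stable manifolds at the critical values, and renormalization maps along the critical value curves. These are used to show that almost every orbit approaches the critical set slowly, and then that almost every orbit in $\Lambda$ has a positive vertical Lyapunov exponent. The measure of $J(f)$ is finally estimated by the telescope argument of Levin, Przytycki and Shen \cite{LPS}, with the lemmas of Pliss and of Denker, Przytycki and Urba\'nski. None of these constructions is needed here, and we use no result from \cite{Ji}.

We do borrow several ideas. Discarding a null set of fibers, by applying the Borel--Cantelli lemma to critical orbits and using the small area of a neighborhood of $J$, comes from \cite{PS} and \cite{Ji}. Bounding the degree of a pull-back through Przytycki's lemma is done in \cite[Section 3]{PRL} and \cite[Section 4]{Ji}. Transporting holes back to a density point is a standard device, see \cite{PR,LPS,Ji}. Lemma \ref{small} combines Jensen's formula with the classical two-constants theorem \cite{Ran}. What we add is the proof of Theorem \ref{shadow} by iteration of this lemma, and the observation that a sublinear bound on the degree is enough.

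\section{Preliminaries}

Distances in $\C$ are Euclidean, $D(a,s)$ is the open disk of center $a$ and radius $s$, and $\D=D(0,1)$. We write $|E|$ for the area of a set $E\subset\C$, and $J_\sigma=\{z:\dist(z,J)\le\sigma\}$.

\subsection{Two technical lemmas}
The first lemma is \cite[Lemma 1]{Prz}. We recall its proof.

\begin{lemma}[Przytycki]\label{Przytycki}
There is $\kappa>0$ such that the following holds for all small $\sigma>0$. If $c\in J$ is a critical point of $p$, $m\geq1$, and both $w$ and $p^m(w)$ lie in $D(c,\sigma)$, then $m\ge\kappa\log(1/\sigma)$.
\end{lemma}

\begin{proof}
Let $M_0\ge2$ be a Lipschitz constant of $p$ on the $1$-neighborhood of $J$, and suppose that $M_0^m\le\sigma^{-1/2}$. The set $p(D(c,2\sigma))$ lies within $O(\sigma^2)$ of $p(c)\in J$, so $p^m(D(c,2\sigma))$ has diameter $O(\sigma^{3/2})$. It meets $D(c,\sigma)$, hence it is contained in $D(c,2\sigma)$. By Montel's theorem this contradicts $c\in J$. Thus $\kappa=1/(2\log M_0)$ works.
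\end{proof}

The second lemma says that a bounded holomorphic function which often takes its values in a set of small area is almost constant.

\begin{lemma}\label{small}
There is an absolute constant $\rho_*\ge64$ with the following property. Let $\rho\ge\rho_*$, let $\phi:D(0,\rho^2)\to\D$ be holomorphic, and let $E\subset\C$ be a Borel set. If $|\D\cap\phi^{-1}(E)|\ge\rho^{-4}$, then
\[
|\phi(\zeta)-\phi(0)|\le|E|^{1/40}\qquad\text{for }|\zeta|\le\rho .
\]
\end{lemma}

\begin{proof}
We may assume that $\phi$ is not constant and that $E\subset\D$. The letter $C$ denotes absolute constants. Put $X=\D\cap\phi^{-1}(E)$. By Jensen's formula, $\phi$ takes a value $w\in\D$ at most $\log(2/|w-\phi(0)|)$ times in $\D$. The change of variables formula and the Cauchy--Schwarz inequality give
\[
\int_X|\phi'|^2\,dA\le\int_E\log\frac{2}{|w-\phi(0)|}\,dA(w)\le C|E|^{1/2}.
\]
By Chebyshev's inequality there is a compact set $Y\subset X$ with $|Y|\ge\rho^{-4}/3$ on which $|\phi'|\le C\rho^2|E|^{1/4}$. So the subharmonic function $u=\log(\rho^2|\phi'|/2)$ satisfies
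\[
u\le\log\theta\ \text{ on }Y,\qquad\text{where }\theta=C\rho^4|E|^{1/4}.
\]
By Cauchy's estimate we also have $u\le0$ for $|\zeta|\le\rho^2/2$.

Consider the potential
\[
v(\zeta)=\frac1{|Y|}\int_Y\log\frac{\rho^2}{4|\zeta-\xi|}\,dA(\xi),
\]
which is continuous on $\C$ and harmonic off $Y$. Since $Y\subset\D$, we have $v\le0$ for $|\zeta|=\rho^2/2$, and $v\ge\log(\rho/8)\ge\frac12\log\rho$ for $|\zeta|\le\rho$. Replacing $Y$ by the disk of the same area centered at $\zeta$ can only increase the integral, so everywhere
\[
v\le\log\frac{\rho^2}{4}+\log\sqrt{\frac{\pi}{|Y|}}+\frac12\le5\log\rho .
\]
If $\theta\le1$, the inequality
\[
u\le\frac{v}{5\log\rho}\,\log\theta
\]
therefore holds on $Y$ and on the circle $|\zeta|=\rho^2/2$. By the maximum principle it holds inside this circle. Hence $u\le\frac1{10}\log\theta$ for $|\zeta|\le\rho$, and this is trivially true if $\theta>1$. Integrating $\phi'$ along a radius, we get
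\[
|\phi(\zeta)-\phi(0)|\le 2\rho^{-1}\theta^{1/10}\le C\rho^{-3/5}|E|^{1/40}\qquad\text{for }|\zeta|\le\rho,
\]
which proves the lemma when $\rho_*$ is large.
\end{proof}

\subsection{One-dimensional non-uniform hyperbolicity}

\begin{definition}\label{defTCE}
The polynomial $p$ satisfies \emph{TCE} if there are $\mu>1$ and $0<r\le1/2$ such that, for all $y\in J$ and $m\ge1$, the components of $p^{-m}(D(y,3r))$ have diameter at most $\mu^{-m}$.
\end{definition}

The spherical metric gives the same notion, after decreasing $r$ and $\mu$.

\begin{definition}
Suppose that $p$ has no parabolic cycle, and let $c$ range over the critical points in $J$ whose forward orbit contains no other critical point. We say that $p$ satisfies \emph{CE} if $\liminf\frac1n\log|(p^n)'(p(c))|>0$ for each such $c$. We say that $p$ satisfies \emph{Positive Lyapunov} if, in addition, these lower limits are limits.
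\end{definition}

We use the following one-dimensional facts. All of them are also used in \cite{Ji}.

\begin{proposition}\label{TCE}
Let $p$ be a polynomial of degree at least $2$.
\begin{enumerate}
\item CE, and hence Positive Lyapunov, implies TCE \cite{PR,PRS}.
\item If $p$ satisfies TCE, its Fatou set is the union of the basins of finitely many attracting cycles \cite{PRS}.
\item If $p$ satisfies TCE, the upper box dimension of $J$ is less than $2$ \cite{PR,PU}.
\end{enumerate}
\end{proposition}

From now on $p$ satisfies TCE, with constants $\mu$ and $r$. By (3) there is $\eta\in(0,1)$ such that
\begin{equation}\label{box}
|J_\sigma|\le\sigma^\eta\qquad\text{for all small }\sigma>0 .
\end{equation}

\subsection{Normalizations}\label{sec:norm}
Two operations do not affect the statement that $\Lambda$ has measure zero. First, we may shrink $\Delta$, because every orbit enters the smaller region and preimages of null sets under $f$ are null. Second, we may substitute $t=s^l$. Indeed $(s,z)\mapsto(s^l,z)$ semiconjugates to $f$ a map of the form \eqref{normal} with the same $p$, whose base map is $\lambda^{1/l}s$ or $s^b$, and it respects basins and null sets. By Puiseux's theorem we may thus assume that
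\[
\partial_zh(t,z)=d\,a_d(t)\prod_{i=1}^{d-1}(z-c_i(t)),
\]
where the critical branches $c_i$ and the coefficients $a_i$ are holomorphic near $\overline\Delta$.

We take $\Delta\subset D(0,1/2)$. Then $|t_k|\le\nu^k$, where $\nu=|\lambda|$ if $g(t)=\lambda t$, and $\nu=1/2$ if $g(t)=t^b$. The union of the attracting basins of $f$ is open in $\Delta\times\PP^1$, and it contains the Fatou set of $p$ by Proposition \ref{TCE}(2). By compactness, after shrinking $\Delta$,
\begin{equation}\label{near}
\dist(z,J)<r\qquad\text{for all }(t,z)\in\Lambda .
\end{equation}

Fix $R>1$ such that $D(0,R)$ contains the closed $1$-neighborhood of $J$ and all the points $c_i(t)$, and such that $|h(t,z)|\ge|z|$ for $|z|\ge R$. If $|z_m|<R$, then $|z_i|<R$ for all $i\le m$. Let $M\ge2$ be a Lipschitz constant of $f$ on $\Delta\times D(0,R+1)$ for the maximum norm. Induction gives, for $x=(t,z)$ and $x'$ in $\Delta\times\C$:
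\begin{equation}\label{lip}
\text{if }|z_m|<R\text{ and }M^m\|x-x'\|\le1,\text{ then }\|f^m(x)-f^m(x')\|\le M^m\|x-x'\| .
\end{equation}

\section{Shadowing of critical orbits}

In this section we prove Theorem \ref{shadow}. Given $\beta$, we choose $\alpha$ with
\begin{equation}\label{alpha}
0<\alpha<\min\{\eta\beta/40,\ \log(1/\nu)\}.
\end{equation}
Fix $K>1$ and a critical branch $c$. For $j\le n\le Kj$, let $X_{j,n}$ be the set of $t\in\Delta$ that satisfy \eqref{close}. We show that either $X_{j,n}$ is very small, or the shadowing holds on all of $\Delta$.

\begin{lemma}\label{dichotomy}
Suppose that $g(t)=\lambda t$. If $j$ is large, $j\le n\le Kj$ and $|X_{j,n}|\ge j^{-4}$, then $|\phi_{j,n}-\phi_{j,n}(0)|\le e^{-\alpha n}$ on $\Delta$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $M^\delta<e^\alpha$, and an integer $q$ with $(1+\delta/2)^q\ge K$. Write $\phi_k=\phi_{j,k}$. Formula \eqref{phi}, with $t_j=\lambda^jt$, defines $\phi_k$ as a holomorphic function on $\lambda^{-j}\Delta$. For large $j$ this disk contains $D(0,j^{2^{q+1}})$.

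\medskip
\noindent\emph{Claim.} Let $j$ be large, $j\le k\le n$ and $j\le\rho\le j^{2^q}$. If $|\phi_k|<R$ on $D(0,\rho^2)$, then on $D(0,\rho)$ we have
\begin{itemize}
\item[(a)] $|\phi_k-\phi_k(0)|\le e^{-\alpha k}$;
\item[(b)] $|\phi_{k'}|<R$ for $k\le k'\le(1+\delta)k$.
\end{itemize}

\medskip
The set $X_{j,n}\subset\D$ has area at least $\rho^{-4}$, and $\phi_k$ maps it into $J_{e^{-\beta k}}$. By \eqref{box} and Lemma \ref{small} applied to $\phi_k/R$, we have $|\phi_k-\phi_k(0)|\le Re^{-\eta\beta k/40}$ on $D(0,\rho)$. In view of \eqref{alpha}, this gives (a).

Next pick $t^*\in X_{j,n}$ and $y\in J$ with $|\phi_k(t^*)-y|\le e^{-\beta k}$. For $|t|<\rho$, part (a) and \eqref{alpha} give
\[
|\phi_k(t)-y|\le3e^{-\alpha k},\qquad|\lambda^kt|\le\nu^kk^{2^q}\le e^{-\alpha k}.
\]
Since $3M^{\delta k}e^{-\alpha k}\le1$, \eqref{lip} shows that the orbit of $(\lambda^kt,\phi_k(t))$ stays within distance $1$ of the orbit of $(0,y)$ for $\lfloor\delta k\rfloor$ iterates. The latter orbit lies in $\{0\}\times J$, so (b) follows. This proves the Claim.

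\medskip
We now apply the Claim $q+1$ times. Put
\[
\rho_i=j^{2^{q-i}},\qquad k_0=j,\qquad k_{i+1}=\min\{n,\lfloor(1+\delta)k_i\rfloor\}.
\]
We have $|\phi_{k_0}(t)|=|c(\lambda^jt)|<R$ on $D(0,\rho_0^2)$. Since $\rho_{i+1}^2=\rho_i$, part (b) and induction give $|\phi_{k_i}|<R$ on $D(0,\rho_i^2)$ for $0\le i\le q$. For large $j$ we have $k_q=n$, by the choice of $q$. Part (a) with $k=n$ and $\rho=\rho_q=j$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shadow}]
There are finitely many critical branches, so it is enough to treat $c$.

Suppose that $g(t)=\lambda t$. Let $Z_j$ be the union of those sets $X_{j,n}$, $j\le n\le Kj$, whose area is less than $j^{-4}$. Then $|Z_j|\le Kj^{-3}$. By the Borel--Cantelli lemma, almost every $t$ lies in only finitely many $Z_j$. For such $t$ and large $j$, condition \eqref{close} implies $|X_{j,n}|\ge j^{-4}$, and Lemma \ref{dichotomy} applies.

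Suppose that $g(t)=t^b$. Then $(t_j,c(t_j))$ is at distance $O(2^{-2^j})$ from $(0,c(0))$. By \eqref{close} and \eqref{lip},
\[
|\phi_{j,n}(t)-p^{n-j}(c(0))|=O\big(M^{Kj}2^{-2^j}\big),
\]
which is less than $e^{-\alpha Kj}$ for large $j$. In this case no $t$ is excluded.
\end{proof}

\section{The degree of pull-backs}

In this section we prove Theorem \ref{degree}. We first transfer the shrinking property of $p$ to nearby fibers.

\begin{lemma}\label{transfer}
Let $m\ge1$ and $M^m|t|\le r$. Let $Y\subset\C$ be a nonempty connected set with $f^m_t(Y)\subset D(y,2r)$ for some $y\in J$. Then $\diam Y\le\mu^{-m}$ and $Y\subset J_{\mu^{-m}}$.
\end{lemma}

\begin{proof}
By \eqref{lip}, $|p^m-f_t^m|\le r$ on $Y$. Thus $Y$ lies in a component of $p^{-m}(D(y,3r))$. This component has diameter at most $\mu^{-m}$, and it contains a preimage of $y$, which is a point of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}(1)]
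Choose $\delta_0>0$ with $M^{\delta_0}\nu<1$, and let $m=\lfloor\delta_0n\rfloor$. For large $n$ we have $M^m|t_n|\le r$. By \eqref{near} and the invariance of $\Lambda$, Lemma \ref{transfer} applies in the fiber over $t_n$ to each point of $\Lambda_{t_n}$. Hence $\Lambda_{t_n}\subset J_{\mu^{-m}}$. By \eqref{box} we may take $\varepsilon=\frac14\eta\delta_0\log\mu$.
\end{proof}

We fix this $\varepsilon$. Given $(t,z)\in\Lambda$ and $n\ge1$, let $W_n=D(z_n,e^{-\varepsilon n})$. For $0\le k<n$, let $W_k$ be the component of $(f_{t_k}^{\,n-k})^{-1}(W_n)$ that contains $z_k$. By the maximum principle each $W_k$ is simply connected. The map $h(t_k,\cdot):W_k\to W_{k+1}$ is proper of degree at most $d$. It has degree one unless $W_k$ contains some $c_i(t_k)$, in which case we call $k$ a \emph{critical time}.

\begin{lemma}\label{shrink}
There are $\beta>0$ and $k_*$, depending only on $f$, such that $\diam W_k\le e^{-\beta k}$ and $W_k\subset J_{e^{-\beta k}}$ whenever $k_*\le k\le n$.
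\end{lemma}

\begin{proof}
Choose $\delta_1>0$ with $M^{\delta_1}<\min\{e^\varepsilon,1/\nu\}$. Put $m(k)=\lfloor\delta_1k\rfloor$ and $\beta=\frac12\delta_1\log\mu$. Take $k_*$ so large that for $k\ge k_*$,
\[
m(k)\ge1,\qquad M^{m(k)}\max\{\nu^k,e^{-\varepsilon k}\}\le r,\qquad\mu^{-m(k)}\le e^{-\beta k}<r .
\]
For $i>n$ set $W_i=f_{t_n}^{\,i-n}(W_n)$. By \eqref{lip}, $W_i\subset D(z_i,r)$ for $n\le i\le n+m(n)$.

We use descending induction on $k$, starting at $k=n$. Suppose that $W_i\subset D(z_i,r)$ for $k<i\le n+m(n)$, and let $m=m(k)$. By \eqref{near},
\[
f^m_{t_k}(W_k)\subset D(z_{k+m},r)\subset D(y,2r)\quad\text{for some }y\in J.
\]
Lemma \ref{transfer} gives both conclusions for $W_k$. In particular $W_k\subset D(z_k,r)$, and the induction continues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degree}(2)]
Take $\beta$ from Lemma \ref{shrink}, $\alpha$ from \eqref{alpha}, and $\kappa$ from Lemma \ref{Przytycki}. Only now do we choose $K$: let
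\[
N=(d-1)\Big\lceil1+\frac2{\kappa\alpha}\Big\rceil,\qquad K=d^{2N}.
\]
Let $t$ satisfy the conclusion of Theorem \ref{shadow} for this $K$, and let $z\in\Lambda_t$. Let $j_1\ge\max\{j_0,k_*,1\}$ be a large integer, independent of $z$ and $n$.

We claim that for each critical time $k\ge j_1$ there are at most $N$ critical times $j$ with $\max\{j_1,k/K\}\le j\le k$. Let $\tilde c$ be a critical branch with $\tilde c(t_k)\in W_k$. By Lemma \ref{shrink}, $\dist(\tilde c(0),J)\le e^{-\beta k}+O(\nu^k)$. Since $p$ has finitely many critical points and $j_1$ is large, this forces $\tilde c(0)\in J$.

Let $j$ be a critical time in the above range, say $c(t_j)\in W_j$. Then $\phi_{j,i}(t)\in W_i$ for $j\le i\le k$. By Lemma \ref{shrink}, condition \eqref{close} holds with $k$ in place of $n$. Theorem \ref{shadow} gives
\begin{align*}
|p^{k-j}(c(0))-\tilde c(0)|&\le|p^{k-j}(c(0))-\phi_{j,k}(t)|+\diam W_k+|\tilde c(t_k)-\tilde c(0)|\\
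&\le e^{-\alpha k}+e^{-\beta k}+O(\nu^k)<e^{-\alpha k/2}.
\end{align*}
Suppose that $j<j'$ are two such times with the same branch $c$. Then $w=p^{k-j'}(c(0))$ and $p^{j'-j}(w)$ both lie in $D(\tilde c(0),e^{-\alpha k/2})$. Lemma \ref{Przytycki} gives $j'-j\ge\kappa\alpha k/2$. So each of the $d-1$ branches accounts for at most $1+2/(\kappa\alpha)$ times, and the claim follows.

List the critical times that are at least $j_1$ in decreasing order, $n>k_1>k_2>\cdots$. The claim shows that $k_{i+N}<k_i/K$, so there are at most $N(1+\log_Kn)$ of them. Therefore
\[
D_n\le d^{\,j_1+N+N\log_Kn}=d^{\,j_1+N}\sqrt n.\qedhere
\]
\end{proof}

\section{The Julia set has measure zero}

In this section we prove Theorem \ref{null} and deduce the Main Theorem.

\begin{proof}[Proof of Theorem \ref{null}]
Let $t$ be as in Theorem \ref{degree}(2), and suppose that $|\Lambda_t|>0$. Let $z\in\Lambda_t$ be a Lebesgue density point. There is $a>0$ such that
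\[
|\Lambda_t\cap D(z,s)|\ge as^2\qquad\text{for all }0<s\le R .
\]
Fix $\rho\ge\rho_*$ with $\rho^{-4}\le a/64$. Let $n$ be large, and let $W_0,\dots,W_n$ be as in Section 4. Then $W_n\subset D(0,R)$, and hence $W_0\subset D(0,R)$.

Take a conformal isomorphism $\psi:D(0,\rho^2)\to W_0$ with $\psi(0)=z$, and put $s=|\psi'(0)|/4$. By Koebe's theorems, $\psi(\D)\supset D(z,s)$ and $|\psi'|\le8s$ on $\D$. In particular $s\le R$. The set $X=\D\cap\psi^{-1}(\Lambda_t)$ thus satisfies $as^2\le|\psi(X)|\le64s^2|X|$, so that $|X|\ge\rho^{-4}$.

The map
\[
B=e^{\varepsilon n}(f_t^n\circ\psi-z_n):D(0,\rho^2)\to\D
\]
is proper of degree $D_n$, and $B(0)=0$. It sends $X$ into $e^{\varepsilon n}(\Lambda_{t_n}-z_n)$, which has area at most $e^{-\varepsilon n}$ by Theorem \ref{degree}(1). By Lemma \ref{small},
\[
|B(\zeta)|\le e^{-\varepsilon n/40}\qquad\text{for }|\zeta|=\rho .
\]
On the other hand, $\zeta\mapsto B(\rho^2\zeta)$ is a Blaschke product. If $w_1,\dots,w_{D_n}$ are its zeros, then
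\[
\frac1{2\pi}\int_0^{2\pi}\log|B(\rho e^{i\vartheta})|\,d\vartheta=\sum_{l=1}^{D_n}\log\max\{|w_l|,1/\rho\}\ge-D_n\log\rho .
\]
Hence $D_n\log\rho\ge\varepsilon n/40$ for all large $n$. As $\rho$ does not depend on $n$, this contradicts $D_n=O(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{null} and Fubini's theorem, $\Lambda$ has measure zero. By Section \ref{sec:norm}, the same is true for the original map. It remains to check that $J(f)=\Lambda$.

The attracting basins lie in $F(f)$, so $J(f)\subset\Lambda$. Conversely, let $x\in\Lambda$. Its orbit remains in the closed set $\Lambda$, which is at a positive distance in $\Delta\times\PP^1$ from the finitely many attracting cycles. Since $\Lambda$ has empty interior, there are points arbitrarily close to $x$ whose orbits converge to one of these cycles. So the iterates are not equicontinuous at $x$, and $x\in J(f)$.
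\end{proof}

\begin{remark}
Suppose that $f$ is a polynomial skew product defined on all of $\C^2$. The basin of $L$ is the union of the sets $f^{-n}(\Delta\times\C)$, and preimages of null sets under $f$ are null. So the Main Theorem holds in the whole basin of $L$. In particular this basin contains no wandering Fatou component.
\end{remark}

\end{document}
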